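\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hin}{H_{\rm in}}
\newcommand{\Hout}{H_{\rm out}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\title[Magnetic Schr\"odinger equation with a sign-changing potential]{Concentration and multiplicity results for a magnetic Schr\"odinger equation with a sign-changing potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\Big(\frac{\eps}{i}\nabla-A(x)\Big)^2u+V(x)u=|u|^{p-2}u,\quad x\in\R^N,
\]
where $N\ge2$, $p$ is subcritical, and $V$ is continuous, positive at infinity and negative somewhere. Combining penalization with gaps between Ljusternik--Schnirelmann levels, we prove that each well on which $V$ is positive traps an exponentially localized solution for every small $\eps$, without any nonresonance condition. Moreover, the number of solutions with the same single peak tends to infinity as $\eps\to0$, whatever the topology of the well.
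\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper deals with the localization and the number of solutions of
\begin{equation}\label{P}
\Big(\frac{\eps}{i}\nabla-A(x)\Big)^2u+V(x)u=|u|^{p-2}u\quad\text{in }\R^N.
\end{equation}
Here $N\ge2$, $\eps>0$, $2<p<2^*$ (with $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$), $V:\R^N\to\R$ is continuous and $A:\R^N\to\R^N$ is locally Lipschitz.

A solution of \eqref{P} gives a standing wave $\psi=e^{-iEt/\eps}u$ of
\[
i\eps\,\partial_t\psi=\Big(\frac{\eps}{i}\nabla-A\Big)^2\psi+(V+E)\psi-|\psi|^{p-2}\psi .
\]
Thus $V$ is the electric potential measured from the energy of the wave. The usual hypothesis $\inf V>0$ places this energy below the absolute minimum of the potential. It fails if one looks for a wave in one well while a sufficiently deeper well is present elsewhere.

For $A\equiv0$ and $\inf V>0$, the study of the limit $\eps\to0$ goes back to Floer and Weinstein \cite{FW}; see also \cite{R1,ABC}. Del Pino and Felmer \cite{DF} showed that, if a bounded open set $\Lambda$ satisfies $\inf_\Lambda V<\min_{\partial\Lambda}V$, then for all small $\eps$ there is a solution with one peak, which approaches the bottom of the well and away from which the solution decays exponentially. Very general nonlinearities were later allowed in \cite{BJ}. Positivity was relaxed to $V\ge0$ by Byeon and Wang \cite{BW1,BW2}; see also \cite{BO} and, for potentials vanishing at infinity, \cite{MV}.

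With a magnetic field, Alves, Figueiredo and Furtado \cite{AFF} bounded the number of concentrating solutions from below by the category of the bottom of the well. D'Avenia and Ji \cite{DJ} did so for exponential critical growth in $\R^2$. General nonlinearities and strong fields are treated in \cite{CJT} and \cite{DV}. In all these works the linear part of the equation is a nonnegative operator.

For sign-changing $V$, solutions were obtained by Ding and Szulkin \cite{DS} and by Ding and Wei \cite{DW}. They come from global linking arguments and are not localized at a prescribed well. To our knowledge it has remained open, even for $A\equiv0$, whether the theorem of del Pino and Felmer survives when $V$ is negative somewhere outside $\Lambda$. The obstacle is resonance. The operator $-\eps^2\Delta+V$ then has about $\eps^{-N}$ negative eigenvalues and is singular along a sequence $\eps\to0$, and the tail of the peak tunnels into $\{V<0\}$ and excites the corresponding modes. In other concentration problems, small eigenvalues have been handled by discarding a set of values of $\eps$, see \cite{MM,DKW}. We show that here no value has to be discarded.

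Our hypotheses on the potential are:
\begin{itemize}
\item[$(V_1)$] $\inf_{\R^N}V<0<\liminf_{|x|\to\infty}V(x)$;
\item[$(V_2)$] for some bounded open set $\Lambda\subset\R^N$, $\ 0<V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$.
\end{itemize}
Let $M:=\{x\in\Lambda:V(x)=V_0\}$, and let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+V_0U=U^{p-1}$. For a solution $u\neq0$ of \eqref{P}, we measure the distance from a single peak at $M$ by
\[
D_\eps(u):=\sup_{y}\Big\{\dist(y,M)+\big\||u(y+\eps\,\cdot)|-U\big\|_p+\big\||u(y+\eps\,\cdot)|-U\big\|_\infty\Big\},
\]
where $y$ runs over the global maximum points of $|u|$. We prove the following two results.

\begin{theorem}\label{T1}
Assume $(V_1)$ and $(V_2)$. There are $\eps_0,C,c>0$ such that, for every $\eps\in(0,\eps_0)$, problem \eqref{P} has a solution $u_\eps$ with $D_\eps(u_\eps)\to0$ as $\eps\to0$ and
\begin{equation}\label{decay}
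|u_\eps(x)|\le Ce^{-c|x-x_\eps|/\eps}\quad\text{for all }x\in\R^N,
\end{equation}
where $x_\eps$ is a global maximum point of $|u_\eps|$.
\end{theorem}

\begin{theorem}\label{T2}
Assume $(V_1)$ and $(V_2)$. For any $k\in\mathbb N$ and $\omega>0$ there is $\eps_{k,\omega}>0$ such that, for every $\eps\in(0,\eps_{k,\omega})$, problem \eqref{P} has $k$ solutions with pairwise different $L^p$ norms, each satisfying $D_\eps(u)<\omega$.
\end{theorem}

So the number of solutions, counted up to constant phases, eventually exceeds any bound given by the topology of $M$, even if $M$ is a point. If $A\equiv0$, all the solutions can be taken real. They then change sign, because a positive solution would force $-\eps^2\Delta+V\ge0$. We do not claim \eqref{decay} for the solutions of Theorem \ref{T2}, and we do not treat potentials that are negative at infinity.

We use the scheme of \cite{DJ}, which builds on \cite{DF,AFF}: compare with a real limit problem through the diamagnetic inequality, truncate the nonlinearity away from the well, apply Ljusternik--Schnirelmann theory, and show that the truncation is inactive. In that scheme the truncation slope is any sufficiently small number. For an indefinite operator it must be chosen with care, and Ljusternik--Schnirelmann theory is used to choose it.

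More precisely, the interior and the exterior of $\Lambda$ interact by an amount $\delta=e^{-c/\eps}$. The exterior Rayleigh quotient has at most $C\eps^{-N}$ small minimax levels, so every interval $[a,2a]\subset(0,c)$ contains a gap of length $c\,a\eps^N$. This is much larger than $\delta$, even for suitable exponentially small $a$. Each gap produces a linking which survives the interaction with the peak. The idea that a gap between symmetric levels withstands a nonsymmetric perturbation is due to Bahri and Berestycki, Struwe, and Rabinowitz \cite{BB,S1,R2}. We also use the monotonicity trick \cite{S2,J}, and our penalization is nonlocal, as is the one in \cite{BW2}.

Section \ref{s2} contains the functional setting, the limit problem and a splitting estimate. In Section \ref{s3} we define the modified functional and prove a linking result for it, and in Section \ref{s4} we find its critical points. The two theorems are proved in Section \ref{s5}.

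\subsection*{Notation}
\begin{itemize}
\item $C,c$ are positive constants independent of $\eps$, and $\eps$ is always small enough.
\item $\|\cdot\|_r$ is the norm of $L^r(\R^N)$, $p'=p/(p-1)$, $s:=p/(p-2)$, and
\[
e(a):=\max_{t\ge0}\Big(\frac{at^2}{2}-\frac{t^p}{p}\Big)=\frac{a^s}{2s}\quad\text{for }a>0.
\]
\item $f_\eps(x):=f(\eps x)$ for $f=A,V,W$, and $E_\eps:=E/\eps$ for $E\subset\R^N$.
\item Chains are singular chains with coefficients in $\mathbb Z_2$, and cycles are reduced cycles.
\end{itemize}

\section{The variational framework and the limit problem}\label{s2}

After rescaling, \eqref{P} becomes
\begin{equation}\label{Pe}
L_\eps u:=\Big(\frac{\nabla}{i}-A_\eps\Big)^2u+V_\eps u=|u|^{p-2}u\quad\text{in }\R^N.
\end{equation}
Fix $0<\nu<\min\{V_0,\liminf_{|x|\to\infty}V\}$ and put $W:=(\nu-V)_+$, a continuous function with compact support. Write $\nabla_\eps=\nabla/i-A_\eps$. Let $H$ be the real Hilbert space of those $u\in L^2(\R^N,\mathbb C)$ for which
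\[
\|u\|^2:=\int\big(|\nabla_\eps u|^2+(V_\eps+W_\eps)|u|^2\big)<\infty.
\]
If $A\equiv0$, everything below can be done with real functions. The quadratic form of $L_\eps$ is $q(u):=\|u\|^2-\int W_\eps|u|^2$, and $q(u,v)$ denotes the associated real bilinear form. For $\lambda>0$ let
\[
S(\lambda):=\inf\Big\{\int(|\nabla v|^2+\lambda v^2):v\in H^1(\R^N,\R),\ \|v\|_p=1\Big\}.
\]
The diamagnetic inequality $|\nabla|u||\le|\nabla_\eps u|$, see \cite[Theorem 7.21]{LL}, gives
\begin{equation}\label{sob}
8\kappa_0\|u\|_p^2\le\|u\|^2,\qquad\text{where }\kappa_0:=S(\nu)/8.
\end{equation}
The embedding of $H$ into $L^r_{\rm loc}$ is compact for $r<2^*$.

By $(V_2)$ there is $d>0$ such that $V>V_0$ on the compact set $\Sigma:=\{x:\dist(x,\partial\Lambda)\le d\}$. Hence $M\cap\Sigma=\emptyset$ and $W=0$ on $\Lambda\cup\Sigma$. We divide $\R^N$ into
\[
\Omega_0:=(\Lambda\setminus\Sigma)_\eps,\qquad\Omega_1:=(\Lambda\cap\Sigma)_\eps,\qquad\Omega_2:=\R^N\setminus\Lambda_\eps,
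\]
and set $t_j(u):=\int_{\Omega_j}|u|^p$ and $m_j(u):=t_j(u)^{2/p}$. By H\"older's inequality,
\begin{equation}\label{Wb}
\int W_\eps|u|^2\le C\eps^{-N}m_2(u).
\end{equation}
Let $\Hin$ and $\Hout$ be the closed subspaces of functions vanishing a.e.\ in $\Omega_2$ and in $\Lambda_\eps$, respectively.

For $y\in\R^N$ and real $\psi\in C_c^\infty$, we use the test functions $\Psi_{\eps,y}(x):=e^{iA(y)\cdot x}\psi(x-y/\eps)$. On their supports, $A_\eps-A(y)$, $\operatorname{div}A_\eps$ and $V_\eps-V(y)$ tend to zero uniformly. So, as $\eps\to0$,
\begin{equation}\label{test}
q(\Psi_{\eps,y})\to\int(|\nabla\psi|^2+V(y)\psi^2),\qquad\|L_\eps\Psi_{\eps,y}\|_{p'}\to\|-\Delta\psi+V(y)\psi\|_{p'}.
\end{equation}

We recall that every nonnegative minimizing sequence for $S(V_0)$ converges in $H^1$, up to translations and to a subsequence, to $U/\|U\|_p$, and that $U$ is strictly radially decreasing \cite{L,GNN,K}. Note that $\|U\|_p^p=S(V_0)^s$. Define
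\[
S_\eps:=\inf\{q(v):v\in\Hin,\ \|v\|_p=1\}.
\]

\begin{lemma}\label{limit}
The infimum $S_\eps$ is attained, and $S(V_0)\le S_\eps\to S(V_0)$ as $\eps\to0$. Suppose that $\eps_n\to0$, $v_n\in\Hin$, $\|v_n\|_p=1$ and $q(v_n)\to S(V_0)$. Then, along a subsequence, there are $y_n$ with $\eps_ny_n\to y\in M$ and $|v_n|(\cdot+y_n)\to U/\|U\|_p$ in $H^1$. In particular $t_1(v_n)\to0$.
\end{lemma}

\begin{proof}
On $\Hin$ we have $q=\|\cdot\|^2$, and $\Hin$ embeds compactly into $L^p$, so $S_\eps$ is attained. For $v\in\Hin$,
\[
q(v)\ge\int\big(|\nabla|v||^2+V_0|v|^2\big)+\int(V_\eps-V_0)|v|^2,
\]
and the last integrand is nonnegative. Thus $S_\eps\ge S(V_0)$, and \eqref{test} with $y\in M$ gives the limit. The same inequality shows that $(|v_n|)$ is minimizing for $S(V_0)$, which gives $y_n$, and that $\int(V_{\eps_n}-V_0)|v_n|^2\to0$. Since $v_n=0$ outside $\Lambda_{\eps_n}$, we may assume that $\eps_ny_n\to y\in\overline\Lambda$. Fatou's lemma gives $V(y)=V_0$. The last assertion follows from $\dist(M,\Sigma)>0$.
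\end{proof}

Next we cut functions along $\partial\Lambda_\eps$ at an exponentially small cost. Put
\[
\sigma:=\frac{\sqrt{\nu/2}}{\pi},\qquad\delta:=e^{-\sigma d/\eps},\qquad
\vartheta(x):=\frac\pi2\,\frac{\big(e^{-\sigma\dist(x,\partial\Lambda_\eps)}-\delta\big)_+}{1-\delta},
\]
and $\chi:=\cos\vartheta$, $\rho:=\sin\vartheta$. Then $\chi=0$ on $\partial\Lambda_\eps$ and $\chi=1$ outside $\Sigma_\eps$. Hence
\[
\pi_1u:=\mathbf 1_{\Lambda_\eps}\chi u\in\Hin,\qquad\pi_2u:=\mathbf 1_{\Omega_2}\chi u\in\Hout
\]
define bounded linear maps on $H$. The triangle inequality in $L^{p/2}$ gives
\begin{equation}\label{tri}
\|u\|_{L^p(E)}^2\le\|\chi u\|_{L^p(E)}^2+\|\rho u\|_{L^p(E)}^2\quad\text{for measurable }E.
\end{equation}
For bounded real Lipschitz functions $\zeta$ we have the localization formula
\begin{equation}\label{ims}
q(u,\zeta^2u)=q(\zeta u)-\int|\nabla\zeta|^2|u|^2.
\end{equation}

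\begin{lemma}\label{cut}
For all $u\in H$,
\begin{align}
\int|\nabla\vartheta|^2|u|^2&\le\tfrac12\|\rho u\|^2+\delta\|\chi u\|_p^2,\label{c1}\\
q(u)&\ge q(\chi u)+\tfrac12\|\rho u\|^2-\delta\|\chi u\|_p^2.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
On $\Sigma_\eps$ we have $|\nabla\vartheta|\le\sigma\vartheta+\pi\sigma\delta\le\frac{\pi\sigma}2(\rho+2\delta)$. So $|\nabla\vartheta|^2\le\frac\nu4\rho^2+\nu\delta^2\mathbf 1_{\Sigma_\eps}$ a.e. Using $|u|^2=|\chi u|^2+|\rho u|^2$ and H\"older's inequality on $\Sigma_\eps$, we obtain
\[
\int|\nabla\vartheta|^2|u|^2\le(\tfrac14+\delta^2)\|\rho u\|^2+C\eps^{-N}\delta^2\|\chi u\|_p^2,
\]
which implies \eqref{c1}. Adding \eqref{ims} for $\zeta=\chi$ and $\zeta=\rho$ gives $q(u)=q(\chi u)+q(\rho u)-\int|\nabla\vartheta|^2|u|^2$. Since $q(\rho u)=\|\rho u\|^2$, \eqref{c2} follows.
\end{proof}

\section{The modified problem}\label{s3}

For $0<\kappa\le\kappa_0$ and $m\ge0$ let
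\[
G_\kappa(m):=\frac12\int_0^m\min\{\tau^{(p-2)/2},\kappa\}\,d\tau=
\begin{cases}
m^{p/2}/p&\text{if }m^{p/2}\le\kappa^s,\\
\kappa m/2-e(\kappa)&\text{otherwise.}
\end{cases}
\]
Thus $G_\kappa(m)\le m^{p/2}/p$ and $0\le G_\kappa'\le\kappa/2$. The modified functional is
\[
J_\kappa(u):=\frac12q(u)-\frac1p\,t_0(u)-G_{\kappa_0}(m_1(u))-G_\kappa(m_2(u)).
\]
It is of class $C^1$ on $H$ and nonincreasing in $\kappa$. Moreover $J_\kappa(v+w)=J_\kappa(v)+J_\kappa(w)$ for $v\in\Hin$ and $w\in\Hout$. We have $J_\kappa'(u)[\phi]=q(u,\phi)-\operatorname{Re}\int\theta|u|^{p-2}u\bar\phi$, where $\theta$ takes a constant value $\theta_j$ on $\Omega_j$:
\[
\theta_0=1,\qquad\theta_1=\min\{1,\kappa_0t_1(u)^{-1/s}\},\qquad\theta_2=\min\{1,\kappa t_2(u)^{-1/s}\}.
\]
So a critical point solves \eqref{Pe} if $t_1(u)\le\kappa_0^s$ and $t_2(u)\le\kappa^s$. By H\"older's inequality,
\begin{equation}\label{small}
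\int_{\Omega_j}\theta|u|^{p-2}|\phi|^2\le\kappa_0\|\phi\|_p^2\quad\text{for }j=1,2.
\end{equation}
A direct computation gives
\begin{equation}\label{energy}
2s\Big(J_\kappa(u)-\frac12J_\kappa'(u)[u]\Big)=t_0(u)+\min\{t_1(u),\kappa_0^s\}+\min\{t_2(u),\kappa^s\}.
\end{equation}

\begin{lemma}\label{split}
For all $u\in H$,
\[
J_\kappa(u)\ge J_\kappa(\pi_1u)+J_\kappa(\pi_2u)-\delta\|\pi_1u\|_p^2-\delta\|\pi_2u\|_p^2.
\]
\end{lemma}

\begin{proof}
We have $t_0(\chi u)=t_0(u)$. By \eqref{tri} and \eqref{sob}, the sum of the two terms containing $G$ is larger at $u$ than at $\chi u$ by at most $\kappa_0\|\rho u\|_p^2\le\frac18\|\rho u\|^2$. Hence \eqref{c2} gives $J_\kappa(u)\ge J_\kappa(\chi u)-\delta\|\chi u\|_p^2$. Finally, $\chi u=\pi_1u+\pi_2u$ and $\|\chi u\|_p^2\le\|\pi_1u\|_p^2+\|\pi_2u\|_p^2$.
\end{proof}

\begin{lemma}\label{PS}
For all $u\in H$,
\begin{equation}\label{bd}
\|u\|^2\le C\Big(J_\kappa(u)-\frac1pJ_\kappa'(u)[u]+\eps^{-N}m_2(u)\Big).
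\end{equation}
For fixed $\eps$, every Palais--Smale sequence of $J_\kappa$ on which $m_2$ is bounded has a convergent subsequence.
\end{lemma}

\begin{proof}
Since $G_\kappa(m)-\frac2pG_\kappa'(m)m\le\kappa m/(2s)$, we have
\[
2s\Big(J_\kappa(u)-\frac1pJ_\kappa'(u)[u]\Big)\ge q(u)-\kappa_0m_1(u)-\kappa_0m_2(u),
\]
and \eqref{bd} follows from \eqref{sob} and \eqref{Wb}. A sequence $(u_n)$ as in the statement is therefore bounded. We may assume that $z_n:=u_n-u\to0$ weakly, a.e., and in $L^p_{\rm loc}$. Then $q(u_n,z_n)=\|z_n\|^2+o(1)$. Also $|u_n|^{p-2}|z_n|\rightharpoonup0$ in $L^{p'}$, so $\int|u_n|^{p-2}|u||z_n|\to0$. As $\Lambda_\eps$ is bounded, $J_\kappa'(u_n)[z_n]\to0$ and \eqref{small} yield
\[
\|z_n\|^2\le\kappa_0\|z_n\|_p^2+o(1)\le\tfrac18\|z_n\|^2+o(1).\qedhere
\]
\end{proof}

The next remark will be used to build linking sets.

\begin{lemma}\label{MV}
Let $F\subset H$ be closed, $g:H\to\R$ continuous and $r\in\R$. Let $z$ be a cycle of $H\setminus F$ that does not bound in $H\setminus F$. Suppose that $\partial\gamma_-=\partial\gamma_+=z$, where $\gamma_-$ is a chain in $O_-:=\{g<r\}\cup(H\setminus F)$ and $\gamma_+$ is a chain in $O_+:=\{g>r\}\cup(H\setminus F)$. Then the cycle $\gamma_-+\gamma_+$ does not bound in $H\setminus(F\cap\{g=r\})$.
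\end{lemma}

\begin{proof}
The open sets $O_\pm$ have union $H\setminus(F\cap\{g=r\})$ and intersection $H\setminus F$. The Mayer--Vietoris connecting homomorphism sends $[\gamma_-+\gamma_+]$ to $[z]\ne0$.
\end{proof}

Put $c_\eps:=e(S_\eps)$, $r_\eps:=S_\eps^{1/(p-2)}$ and $C_0:=8+\kappa_0^{2/(p-2)}$. We now show that a linking in the exterior region can be combined with a peak in the well.

\begin{proposition}\label{link}
Let $F\subset H$ be closed, with $F+\Hin=F$. Let $Q'\subset P'\subset\Hout$ be compact, with $P'$ star-shaped with respect to $0$ and $Q'\cap F=\emptyset$, and assume that some cycle of $Q'$ does not bound in $H\setminus F$. Let $I\subset(0,\kappa_0]$ be a compact interval of length $|I|>0$, and suppose that, for all $\kappa\in I$,
\[
J_\kappa\le\alpha_0\text{ on }Q',\qquad J_\kappa\le\beta\text{ on }P',\qquad
J_\kappa(\pi_2u)-\delta\|\pi_2u\|_p^2-\delta r_\eps^2\ge\alpha\text{ for }u\in F,
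\]
where $\alpha>\max\{\alpha_0,\beta-c_\eps\}$ and $\beta-\alpha\le|I|$. Then there are $\kappa\in I$ and a critical point $u$ of $J_\kappa$ such that
\[
c_\eps+\alpha\le J_\kappa(u)\le c_\eps+\beta,\qquad m_2(u)\le C_0.
\]
\end{proposition}

\begin{proof}
Let $v_\eps$ be a minimizer for $S_\eps$ and fix $T$ large, independently of $\eps$. By Lemma \ref{limit}, $t_1(v_\eps)\to0$. So $J_\kappa(tv_\eps)=S_\eps t^2/2-t^p/p$ for $t\in[0,T]$, and
\[
\max_{[0,T]}J_\kappa(tv_\eps)=c_\eps,\qquad J_\kappa(Tv_\eps)\le0,\qquad\|\pi_1(Tv_\eps)\|_p>r_\eps.
\]
Define
\begin{gather*}
P:=[0,T]v_\eps+P',\qquad Q:=(\{0,T\}v_\eps+P')\cup([0,T]v_\eps+Q'),\\
\mathcal C:=F\cap\{u:\|\pi_1u\|_p=r_\eps\}.
\end{gather*}
Then $J_\kappa\le c_\eps+\beta$ on $P$, and $J_\kappa\le\max\{\beta,c_\eps+\alpha_0\}<c_\eps+\alpha$ on $Q$. For $u\in\mathcal C$ we have $J_\kappa(\pi_1u)\ge S_\eps r_\eps^2/2-r_\eps^p/p=c_\eps$, so $J_\kappa(u)\ge c_\eps+\alpha$ by Lemma \ref{split}.

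Let $z$ be the given cycle of $Q'$, and write $z=\partial\gamma$ with $\gamma$ a chain in $P'$. Let $\gamma_+$ be the translate of $\gamma$ by $Tv_\eps$. Let $\gamma_-$ be the sum of $\gamma$ and of the prism swept out by $z$ under the translations by $tv_\eps$, $0\le t\le T$. This prism lies in $H\setminus F$. Both chains have as boundary the translate of $z$ by $Tv_\eps$, which does not bound in $H\setminus F$. By Lemma \ref{MV} with $g(u)=\|\pi_1u\|_p$, the cycle $\gamma_-+\gamma_+$ of $Q$ does not bound in $H\setminus\mathcal C$. It does bound in $P$, which is star-shaped. Hence $h(P)\cap\mathcal C\ne\emptyset$ for each $h$ in $\Gamma:=\{h\in C(P,H):h|_Q={\rm id}\}$, and
\[
c(\kappa):=\inf_{h\in\Gamma}\max_PJ_\kappa\circ h\in[c_\eps+\alpha,c_\eps+\beta].
\]

The function $c(\cdot)$ is nonincreasing and varies by at most $|I|$ on $I$. So there is an interior point $\kappa$ at which it is differentiable, with $|c'(\kappa)|\le1$. For small $\lambda>0$, choose $h\in\Gamma$ with $J_{\kappa-\lambda}\le c(\kappa)+3\lambda$ on $h(P)$. Then also $J_\kappa\le c(\kappa)+3\lambda$ on $h(P)$. If $u\in h(P)$ and $J_\kappa(u)\ge c(\kappa)-\lambda$, then
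\[
\frac\lambda2\big(m_2(u)-\kappa^{2/(p-2)}\big)\le J_{\kappa-\lambda}(u)-J_\kappa(u)\le4\lambda,
\]
so $u$ belongs to $\mathcal S:=\{m_2\le C_0\}$.

We claim that some $u_\lambda$ satisfies
\[
|J_\kappa(u_\lambda)-c(\kappa)|\le6\lambda,\qquad\dist(u_\lambda,\mathcal S)\le2\sqrt\lambda,\qquad\|J_\kappa'(u_\lambda)\|<24\sqrt\lambda.
\]
Otherwise, the deformation lemma \cite[Lemma 2.3]{W} gives a continuous map of $H$ that does not increase $J_\kappa$, fixes the points with $J_\kappa<c(\kappa)-6\lambda$, and sends $\mathcal S\cap\{J_\kappa\le c(\kappa)+3\lambda\}$ into $\{J_\kappa\le c(\kappa)-3\lambda\}$. Its composition with $h$ belongs to $\Gamma$, and on its image $J_\kappa\le c(\kappa)-\lambda$, which is impossible. Letting $\lambda\to0$, we conclude by Lemma \ref{PS}.
\end{proof}

\section{Multiple solutions for the modified problem}\label{s4}

For $a>0$ consider the relatively open symmetric cone and the closed set
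\[
K^a:=\{w\in\Hout:q(w)<a\|w\|_p^2\},\qquad F_a:=\{u\in H:\pi_2u\notin K^a\}.
\]
Note that $0\notin K^a$ and $F_a+\Hin=F_a$. If $w\in K^a$, then $J_\kappa(w)\le am/2-G_\kappa(m)$ with $m=\|w\|_p^2$. Therefore, if $a<\kappa$,
\begin{equation}\label{ray}
J_\kappa\le e(a)\text{ on }K^a\cup\{0\},\qquad J_\kappa(w)\to-\infty\ \text{ as }\|w\|_p\to\infty,\ w\in K^a.
\end{equation}
If $a\le4\kappa_0$ and $w\in K^a$, then \eqref{c2}, \eqref{sob} and \eqref{tri} give $q(\chi w)<(a+\delta)\|\chi w\|_p^2$. That is,
\begin{equation}\label{cone}
\pi_2(K^a)\subset K^{a+\delta}.
\end{equation}

We use a homological index that goes back to Yang \cite{Y}. Let $X$ be a symmetric set not containing $0$, and let $\gamma^-$ denote the image of a chain $\gamma$ under $u\mapsto-u$. Then $\ind X$ is the supremum of the integers $k$ for which there are chains $\gamma_0,\dots,\gamma_{k-1}$ in $X$ such that $\gamma_0$ is a point and $\partial\gamma_j=\gamma_{j-1}+\gamma_{j-1}^-$ for $1\le j<k$. If there is an odd continuous map $X\to X'$, then $\ind X\le\ind X'$.

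Moreover $\ind(\R^n\setminus\{0\})\le n$. Indeed, the $\gamma_j$ project to homology classes of $(\R^n\setminus\{0\})/\pm\simeq\mathbb{RP}^{n-1}$. The connecting homomorphism of the transfer sequence sends each class to the previous one, so none of them is zero.

\begin{lemma}\label{gap}
There is an integer $n_\eps\le C\eps^{-N}$ with the following property. If $n_\eps\delta\le a_*\le\kappa_0/2$, then there are $a,b\in[a_*,2a_*]$ with $b-a=a_*/n_\eps$ such that $K^a\cap F_b=\emptyset$ and some cycle of $K^a$ does not bound in $H\setminus F_b$.
\end{lemma}

\begin{proof}
Cover $\operatorname{supp}W_\eps$ by at most $C\eps^{-N}$ cubes of a grid with a fixed small side $\ell$, and let $E$ be their union. On $E$ we have $|A_\eps|\le C$. If $u\in H$ has zero mean on each cube, Poincar\'e's inequality gives
\[
\int W_\eps|u|^2\le C\ell^2\int_E|\nabla u|^2\le C\ell^2\|u\|^2\le\tfrac12\|u\|^2,
\]
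and so $q(u)\ge4\kappa_0\|u\|_p^2$. Hence the means define an odd continuous map from $K^{\kappa_0}$ into $\R^{n_\eps}\setminus\{0\}$, with $n_\eps\le C\eps^{-N}$. By $(V_1)$ and \eqref{test}, at a point where $V<0$, there is $w\in\Hout$ with $q(w)<0$. Thus $1\le\ind K^a\le n_\eps$ for all $a\in(0,\kappa_0]$.

The index is nondecreasing in $a$. Among the $n_\eps+1$ numbers $a_*(1+j/n_\eps)$, $0\le j\le n_\eps$, there are therefore two consecutive ones $a<b$ with $\ind K^a=\ind K^b=:k$. Since $b-a\ge\delta$, \eqref{cone} shows that $K^a\cap F_b=\emptyset$.

Take $\gamma_0,\dots,\gamma_{k-1}$ in $K^a$ as in the definition of the index. Then $z:=\gamma_{k-1}+\gamma_{k-1}^-$ is a cycle. If $z=\partial\gamma_k$ in $H\setminus F_b$, the images of $\gamma_0,\dots,\gamma_k$ under the odd map $\pi_2$ would give $\ind K^b\ge k+1$, a contradiction.
\end{proof}

The following lemma shows that these cycles can be filled at a small level.

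\begin{lemma}\label{fill}
For each $\eta>0$ there is $a_\eta\in(0,\eta/4]$, independent of $\eps$, with the following property. For small $\eps$ there is $\varphi\in\Hout$ such that $(1-t)w+t\varphi\in K^\eta$ for all $w\in K^{a_\eta}$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
By $(V_1)$, $V(y)=0$ for some $y$, and $y\notin\overline\Lambda$. Under the dilation $\psi\mapsto\psi(\cdot/R)$, the ratio $\|\Delta\psi\|_{p'}^2/\|\nabla\psi\|_2^2$ is multiplied by $R^{N(1-2/p)-2}$. The exponent is negative, so we can fix $\psi\in C_c^\infty$ for which the ratio is less than $\eta/4$. Choose $a=a_\eta\le\eta/4$ with $4a\|\psi\|_p^2<\|\nabla\psi\|_2^2$, and let $\varphi:=\Psi_{\eps,y}$. By \eqref{test}, for small $\eps$ we have $\varphi\in\Hout$ and
\[
4a\|\varphi\|_p^2<q(\varphi),\qquad\|L_\eps\varphi\|_{p'}^2<\frac\eta4\,q(\varphi).
\]
Let $u=w'+t\varphi$ with $w'=(1-t)w$. Then $u\ne0$, because no multiple of $\varphi$ lies in $K^a$. Furthermore,
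\begin{align*}
q(u)&=q(w')+2tq(\varphi,u)-t^2q(\varphi)\\
&\le2a\|u\|_p^2+2at^2\|\varphi\|_p^2+2t\|L_\eps\varphi\|_{p'}\|u\|_p-t^2q(\varphi)\\
&\le\Big(2a+\frac{2\|L_\eps\varphi\|_{p'}^2}{q(\varphi)}\Big)\|u\|_p^2<\eta\|u\|_p^2.\qedhere
\end{align*}
\end{proof}

For a critical point $u$ of $J_\kappa$, define its excess by $\xi(u):=2sJ_\kappa(u)-S_\eps^s=2s(J_\kappa(u)-c_\eps)$.

\begin{theorem}\label{mod}
{\rm(i)} For every small $\eps$ there are $\kappa\in(0,\kappa_0]$ and a critical point $u$ of $J_\kappa$ with
\[
m_2(u)\le C_0,\qquad|\xi(u)|\le C\delta^{1/4},\qquad\kappa^s-\xi(u)\ge c\,\eps^N\delta^{1/4}.
\]
{\rm(ii)} For every small $\eta>0$ there is $\eta'\in(0,\eta)$ such that, for every small $\eps$, there are $\kappa\in[\kappa_0/2,\kappa_0]$ and a critical point $u$ of $J_\kappa$ with
\[
m_2(u)\le C_0,\qquad(\eta')^s<\xi(u)\le\eta^s.
\]
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{gap} with $a_*=\delta^{1/(4s)}$. Let $z$ be the resulting cycle and $Z\subset K^a$ its compact support. Let $I$ be the middle third of $[a,b]$, so that $|I|\ge c\,\eps^N\delta^{1/(4s)}$. Take
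\[
F=F_b,\qquad P'=[0,R]Z,\qquad Q'=RZ.
\]
By \eqref{ray}, for $R$ large and all $\kappa\in I$ we have $J_\kappa\le\alpha_0:=-1$ on $Q'$ and $J_\kappa\le\beta:=e(a)$ on $P'$. Dilations preserve $F_b$, so the dilated cycle $Rz$ does not bound in $H\setminus F$. If $u\in F$ and $w=\pi_2u$, then
\[
J_\kappa(w)-\delta\|w\|_p^2\ge\Big(\frac{b-\kappa}2-\delta\Big)\|w\|_p^2\ge0.
\]
So we can take $\alpha=-\delta r_\eps^2$. As $s>1$, we have $\beta-\alpha\le C\delta^{1/4}\le|I|$. Proposition \ref{link} gives a critical point with $-C\delta\le\xi(u)\le a^s$. Finally $a^s\le2^s\delta^{1/4}$ and $\kappa^s-a^s\ge a_*^{s-1}|I|\ge c\,\eps^N\delta^{1/4}$.

(ii) Let $\eta\le\kappa_0/4$ be so small that $e(\eta)\le\kappa_0/2$, and put $I=[\kappa_0/2,\kappa_0]$. Apply Lemma \ref{gap} with $a_*=\eta':=a_\eta/2$, and let $z$ and $Z\subset K^a\subset K^{a_\eta}$ be the cycle and its support. By Lemma \ref{fill}, the compact set
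\[
B:=\{(1-t)w+t\varphi:w\in Z,\ t\in[0,1]\}
\]
is contained in $K^\eta$. It is star-shaped with respect to $\varphi$, so $z$ bounds in $B$. By \eqref{cone}, $\pi_2$ does not vanish on $B$. Let $r:=b^{1/(p-2)}$. Using \eqref{ray}, choose $R$ so large that $\|\pi_2u\|_p>r$ and $J_\kappa(u)\le0$ for all $u\in RB$ and $\kappa\in I$. Take
\[
F=F_b\cap\{u:\|\pi_2u\|_p=r\},\qquad P'=[0,R]B,\qquad Q'=[0,R]Z\cup RB.
\]
Then $Q'\cap F=\emptyset$. The cycle $Rz$ bounds a chain $\gamma_-$ in $[0,R]Z\subset\{0\}\cup(H\setminus F_b)$ and a chain $\gamma_+$ in $RB$. By Lemma \ref{MV} with $g(u)=\|\pi_2u\|_p$, the cycle $\gamma_-+\gamma_+$ of $Q'$ does not bound in $H\setminus F$.

By \eqref{ray}, we can take $\alpha_0=e(a)$ and $\beta=e(\eta)$. For $u\in F$ we have $J_\kappa(\pi_2u)\ge br^2/2-r^p/p=e(b)$, so we can take $\alpha=e(b)-\delta(r^2+r_\eps^2)$. Since $e(b)-e(a)\ge c_\eta\eps^N$ for some $c_\eta>0$, we have $\alpha>\alpha_0>0$ for small $\eps$. Also $\beta<c_\eps$ and $\beta-\alpha\le|I|$. Proposition \ref{link} gives a critical point with $a^s<\xi(u)\le\eta^s$.
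\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s5}

It remains to show that the truncation is inactive at these critical points and to describe their shape.

\begin{lemma}\label{inactive}
There are $\xi_0,C_1>0$ such that, for small $\eps$, the following holds. Let $0<\kappa\le\kappa_0$, and let $u$ be a critical point of $J_\kappa$ whose excess $\xi=\xi(u)$ satisfies
\[
m_2(u)\le C_0,\qquad|\xi|\le\xi_0,\qquad\xi+C_1\delta^{1/2}<\kappa^s.
\]
Then $u$ solves \eqref{Pe}, $\|u\|_p^p=S_\eps^s+\xi$, and $t_2(u)\le\xi+C_1\delta^{1/2}$. Moreover $t_1(u)\to0$ and $q(\pi_1u)/\|\pi_1u\|_p^2\to S(V_0)$ as $(\eps,\xi)\to(0,0)$, uniformly with respect to $u$ and $\kappa$.
\end{lemma}

\begin{proof}
Write $t_j=t_j(u)$ and $v=\pi_1u$. By \eqref{bd}, $\|u\|_p^2\le C\eps^{-N}$. Test the equation with $\rho^2u$. Since $\rho=0$ on $\Omega_0$, \eqref{ims}, \eqref{small}, \eqref{sob} and \eqref{c1} give
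\[
\|\rho u\|^2\le\int|\nabla\vartheta|^2|u|^2+2\kappa_0\|\rho u\|_p^2\le\tfrac34\|\rho u\|^2+\delta\|u\|_p^2.
\]
Using \eqref{c1} again, we obtain
\begin{equation}\label{collar}
\|\rho u\|^2\le\delta^{1/2},\qquad\int|\nabla\vartheta|^2|u|^2\le\delta^{1/2}.
\end{equation}
Put $Y:=\int_{\Lambda_\eps}\theta^s|u|^p=t_0+\min\{t_1,\kappa_0^s\}$. By \eqref{energy},
\begin{equation}\label{id}
Y+\min\{t_2,\kappa^s\}=S_\eps^s+\xi.
\end{equation}
As $\kappa_0\le S_\eps/8$, this gives $S_\eps^s/2\le t_0\le2S_\eps^s$ if $\xi_0\le S(\nu)^s/4$. In particular $\|v\|_p\ge c$.

Now test with $\mathbf 1_{\Lambda_\eps}\chi^2u$. By \eqref{ims}, \eqref{collar} and H\"older's inequality,
\[
q(v)\le\int_{\Lambda_\eps}\theta|u|^{p-2}|v|^2+\delta^{1/2}\le Y^{1/s}\|v\|_p^2+\delta^{1/2}.
\]
Hence
\begin{equation}\label{quot}
S_\eps\le\frac{q(v)}{\|v\|_p^2}\le Y^{1/s}+C\delta^{1/2}\le(S_\eps^s+\xi)^{1/s}+C\delta^{1/2}.
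\end{equation}
It follows that $Y\ge S_\eps^s-C_1\delta^{1/2}$. Then \eqref{id} gives $\min\{t_2,\kappa^s\}\le\xi+C_1\delta^{1/2}<\kappa^s$, which is the bound on $t_2$.

By \eqref{quot} and Lemma \ref{limit}, as $(\eps,\xi)\to(0,0)$ the quotient tends to $S(V_0)$ and $t_1(v)/\|v\|_p^p\to0$. Since $\|v\|_p^p=t_0+t_1(v)$ with $t_0$ bounded, $t_1(v)\to0$. By \eqref{tri} and \eqref{collar}, $t_1\to0$ as well. So, decreasing $\xi_0$ if necessary, $t_1<\kappa_0^s$. Thus $u$ solves \eqref{Pe}, and \eqref{id} gives its $L^p$ norm.
\end{proof}

\begin{lemma}\label{shape}
Let $\eps_n\to0$, and let $u_n$ be as in Lemma \ref{inactive} with $\xi(u_n)\to0$. Then the solutions $\hat u_n:=u_n(\cdot/\eps_n)$ of \eqref{P} satisfy $D_{\eps_n}(\hat u_n)\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence. We have $t_1(u_n)+t_2(u_n)\to0$, so $\|u_n-\pi_1u_n\|_p\to0$. Also $\|u_n\|_p\to\|U\|_p$. By Lemma \ref{limit} there are $y_n$ with $\eps_ny_n\to y\in M$ and $|u_n|(\cdot+y_n)\to U$ in $L^p$.

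By Kato's inequality, a solution $u\in H$ of \eqref{Pe} satisfies weakly
\begin{equation}\label{kato}
-\Delta|u|+\nu|u|\le\big(W_\eps+|u|^{p-2}\big)|u|.
\end{equation}
For $u=u_n$, the coefficient on the right is bounded in $L^s(B_2(x))$, uniformly in $x$ and $n$, and $s>N/2$. Moser's estimate for subsolutions \cite[Theorem 4.1]{HL} gives
\begin{equation}\label{moser}
\sup_{B_1(x)}|u_n|\le C\|u_n\|_{L^p(B_2(x))}\quad\text{for all }x\in\R^N.
\end{equation}
So $(u_n)$ is bounded in $L^\infty$, each $u_n$ vanishes at infinity, and
\[
\lim_{R\to\infty}\limsup_n\sup_{|x-y_n|>R}|u_n(x)|=0.
\]
On each ball $B_R(y_n)$ the coefficients of \eqref{Pe} are uniformly bounded, so interior elliptic estimates give equicontinuity. Therefore $|u_n|(\cdot+y_n)\to U$ uniformly in $\R^N$. Since $0$ is the only maximum point of $U$, the maximum points of $|u_n|$ are at distance $o(1)$ from $y_n$, and the lemma follows.
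\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be given by Theorem \ref{mod}(i). Since $c\,\eps^N\delta^{1/4}>C_1\delta^{1/2}$ for small $\eps$, Lemma \ref{inactive} applies. Hence $u_\eps:=u(\cdot/\eps)$ solves \eqref{P} and $t_2(u)\le C\delta^{1/4}$. By Lemma \ref{shape}, $D_\eps(u_\eps)\to0$.

Let $y_\eps$ be a maximum point of $|u|$. There is $R$, independent of $\eps$, such that $|u|^{p-2}\le\nu/2$ outside $B_R(y_\eps)$. The set $\operatorname{supp}W_\eps$ lies at distance at least $d/\eps$ from $\Lambda_\eps$ and is contained in $B_{C/\eps}(y_\eps)$. By \eqref{moser}, on this set $|u|\le C\delta^{1/(4p)}=Ce^{-\sigma d/(4p\eps)}$. We can therefore fix $0<\mu\le\sqrt{\nu/2}$ and $C_2$, independent of $\eps$, such that
\[
|u|\le h:=C_2e^{-\mu|x-y_\eps|}\quad\text{on }\overline{B_R(y_\eps)}\cup\operatorname{supp}W_\eps.
\]
Outside this set, \eqref{kato} gives $-\Delta|u|+\frac\nu2|u|\le0\le-\Delta h+\frac\nu2h$. Testing with $(|u|-h)_+$, we find $|u|\le h$ in $\R^N$. This is \eqref{decay} with $x_\eps=\eps y_\eps$.
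\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{shape}, there is $\xi_1\in(0,\xi_0]$ such that, for small $\eps$, every $u$ as in Lemma \ref{inactive} with $|\xi(u)|\le\xi_1$ satisfies $D_\eps(u(\cdot/\eps))<\omega$. Choose $\eta_1\le\kappa_0/4$ as small as required in Theorem \ref{mod}(ii), with $\eta_1^s\le\xi_1$, and define $\eta_{j+1}:=\eta_j'$ for $j=1,\dots,k$. For small $\eps$ we obtain critical points $u_1,\dots,u_k$, for suitable values of $\kappa\in[\kappa_0/2,\kappa_0]$, with
\[
\eta_{j+1}^s<\xi(u_j)\le\eta_j^s.
\]
Lemma \ref{inactive} applies to each of them. So the functions $u_j(\cdot/\eps)$ solve \eqref{P} and satisfy $D_\eps<\omega$. Their $L^p$ norms are pairwise different, because $\|u_j\|_p^p=S_\eps^s+\xi(u_j)$.
\end{proof}

\end{document}
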